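# Motivation and design of a $\tau^+\tau^-$ collider at the radiation limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A yotta-eV $\tau^+\tau^-$ collider, fed by boosted $Z$ bosons and about $10^{13}$ m in radius, was recently proposed. We determine how much collision energy any machine of this kind can deliver. With magnetic steering and equal beam energies, a pair born with invariant mass $\sqrt{s_0}$ that survives with probability $P$ obeys

$$s\le s_0+\Lambda^2\ln(1/P),\qquad \Lambda=\sqrt{3m_\tau^3\tau_0/2\alpha}=22.6\ \text{PeV}.$$

The bound does not involve the field strength, geometry, size or injection energy, and it is sharp in classical electrodynamics. We extend it to accelerating fields and to quantum photon emission, and we find the exact optimum for a mirror-symmetric machine with one source. A two-dipole design using at most 11 T reaches 21.3 PeV, which is 94% of that optimum, with 13.5% pair survival. It is a million times shorter than the proposed ring.

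## I. Introduction

Heavier leptons radiate less, which is why the muon is now a serious candidate for the energy frontier. Bellis *et al.* [1] took the next step and considered the $\tau$. They produce $\tau$ pairs from highly boosted $Z$ bosons, rely on time dilation to keep them alive, and aim at yotta-eV (YeV) collisions. Their worked example has 10 ZeV beams, 11 T magnets and a radius of about $10^{13}$ m. They note that the beams might not survive a full turn, but do not determine what energy can be reached.

In this paper we solve that problem by optimizing over all trajectories and fields. We obtain:

1. a sharp bound on the collision energy at given survival probability and accelerating gradient, Eqs. (7) and (8);
2. a version that includes quantum recoil and fluctuations, Eq. (12);
3. the exact optimum for a mirror-symmetric machine with one source, Eq. (13), and a design that nearly attains it.

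As in Ref. [1], we take the boosted $Z$ source as given, and a collision means that two design orbits meet. We do not claim a useful luminosity.

## II. Scientific motivation

The squared Higgs coupling of the $\tau$ is about 280 times that of the muon, and new physics may favor the third generation [1].

There is also a question of accelerator principle. Decay rewards fast bending, while synchrotron radiation rewards slow bending. A stable particle can be bent as slowly as one likes, but an unstable one cannot. The best compromise turns out to depend only on the particle's mass, charge and lifetime.

## III. Lessons from muon colliders and other earlier work

We use $\hbar=c=1$ and write $m$ for the mass and $\tau_0$ for the proper lifetime.

**(Decay.)** Acceleration outruns decay only if the gradient satisfies $eG\gg m/\tau_0$ [2]. In a ring, the number of turns per lifetime is set by the magnetic field and does not depend on energy [3].

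**(Radiation.)** The closest general treatment is that of Shiltsev [2]. Requiring the loss per turn to be less than the beam energy, he finds

$$\sqrt s\ [\text{PeV}]\le 10^{-3}\,(m/m_e)^{4/3}\,(R/10\ \text{km})^{1/3}.$$

This criterion applies only to rings and grows without limit with the radius $R$. For a $\tau$ ring with $R=10^{13}$ m it allows 53 EeV. Pomeranchuk [4,5] showed that a particle leaving a *given* magnetic field has an energy bounded independently of its initial energy. Our Analysis #1 is a relative of his bound in which the field is eliminated too.

**(Both together.)** In neutrino astrophysics, unstable secondaries are known to cool before decaying above an energy proportional to $m^{5/2}\tau_0^{-1/2}/B$ [6]. Lacki [7] applied such arguments to hypothetical cosmic accelerators. That energy times the bending angle per lifetime is of order $\Lambda$, so the scale is implicit in this work. To our knowledge, the sharp bounds and optimal designs below are new.

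**(Geometry.)** We borrow two ideas. Barducci and Strumia [8] proposed colliding nearly parallel muon beams. Hatsagortsyan, Müller and Keitel [9] proposed using external fields to separate a lepton pair and make it recollide.

## IV. The $\tau$ lepton

The $\tau$ has $m=1.77693$ GeV and $\tau_0=2.903\times10^{-13}$ s [10]. These give

$$\tau_r=\frac{2\alpha}{3m}=1.802\times10^{-27}\ \text{s},\qquad \Lambda=m\sqrt{\frac{\tau_0}{\tau_r}}=22.55\ \text{PeV},\qquad G_\tau=\frac{m}{e\tau_0}=20.4\ \text{TV/m}. \tag{1}$$

Reference [2] quotes a much smaller threshold gradient for the $\tau$, but its formula evaluates to $G_\tau$.

Let $\mathbf v$ and $\gamma$ be the laboratory velocity and Lorentz factor. Dots denote derivatives with respect to proper time $\sigma$. Differentiating the four-velocity $\gamma(1,\mathbf v)$ and using $\dot\gamma=\gamma^3\,\mathbf v\cdot\dot{\mathbf v}$ gives the proper acceleration $a$:

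$$a^2=\gamma^2|\dot{\mathbf v}|^2+(\dot\gamma/\gamma)^2. \tag{2}$$

The only dynamical input to our classical bounds is energy conservation, which is the time component of the Lorentz–Dirac equation [11]:

$$\dot W=\gamma\left(\pm\frac em\,\boldsymbol{\mathcal E}\cdot\mathbf v-\tau_r a^2\right),\qquad W=\gamma-\tau_r\dot\gamma. \tag{3}$$

The terms on the right are the electrical work and the Larmor loss, and $W$ includes the Schott energy. The magnetic field is arbitrary in space and time. So is the electric field, subject to $|\boldsymbol{\mathcal E}|\le G$.

Let $\delta$ be the largest value of $\tau_ra$ on the orbits. In terms of the quantum parameter $\chi=a/m$, we have $\delta=\frac23\alpha\chi_{\max}$, which is tiny whenever the classical theory applies. For 10 ZeV in 11 T, $\chi=1.2\times10^{-3}$ and $\delta=6\times10^{-6}$. Define

$$\kappa=\frac{eG}{m(1-\delta)},\qquad \epsilon=\kappa\tau_0\simeq\frac{G}{G_\tau},\qquad C=\frac{(1+\delta)^3}{(1-\delta)^2}\simeq1,\qquad F(T)=\frac{e^{2\kappa T}-1}{4\kappa\tau_r}.$$

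For $G=0$, $F(T)=T/2\tau_r$.

## V. A $\tau^+\tau^-$ collider

### A. Linear vs. circular accelerator

A magnetic field turns the velocity at the rate $\omega=eB/m$ per unit proper time, at any energy. At 11 T, $\omega\tau_0=1.615\times10^{-4}$. Two $\tau$'s from one boosted source must turn through about $\pi$ between them to meet head-on. This takes $1.9\times10^4$ lifetimes, so the pair survives with probability below $10^{-8400}$.

A linac does little better. At 10 GV/m it raises the energy by 0.05% per lifetime.

The remaining option is to cross beams of energy $E$ at a small half-angle $\theta$, giving $\sqrt s\simeq2E\theta$. Decay limits $\theta$ but not $E$, so it places no limit on $\sqrt s$. The limit appears only when radiation is included.

### B. $\tau$ lifetime and relativistic effects

**Analysis #1: one $\tau$.** *Let $\phi(\sigma)\ge0$ be absolutely continuous, with $|\dot\phi|\le|\dot{\mathbf v}|$. After proper time $T$,*

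$$(\gamma\phi)^2_T\le C\left[e^{2\kappa T}(\gamma\phi)_0^2+F(T)\right]. \tag{4}$$

*Proof.* Put $Q=W\phi$ and $w=W/\gamma$. Equation (2) gives $\gamma|\dot{\mathbf v}|\le a$ and $|w-1|\le\delta$. By Eq. (3),

$$\dot Q\le wa+\kappa Q-\tau_ra^2Q/w.$$

Multiplying by $2Q$ and completing the square in $aQ$,

$$\frac{dQ^2}{d\sigma}\le2\kappa Q^2+\frac{w^3}{2\tau_r}-\frac{2\tau_r}{w}\left(aQ-\frac{w^2}{2\tau_r}\right)^2\le2\kappa Q^2+\frac{(1+\delta)^3}{2\tau_r}. \tag{5}$$

Integration gives $Q_T^2\le e^{2\kappa T}Q_0^2+(1+\delta)^3F(T)$. Since $(1-\delta)\gamma\phi\le Q\le(1+\delta)\gamma\phi$, Eq. (4) follows. ∎

For example, take $\phi=\int|\dot{\mathbf v}|\,d\sigma$. For a relativistic particle this is the total bending angle $\Theta$. When $\kappa T\ll1$, the final energy obeys

$$E\le\frac{16\ \text{PeV}}{\Theta}\sqrt{T/\tau_0}.$$

A ring whose beams complete one turn within a lifetime therefore has $\sqrt s\le5.1$ PeV, at any radius and field. At $R=10^{13}$ m this is four orders of magnitude below the criterion of Ref. [2].

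**Analysis #2: two $\tau$'s.** Let $\rho=\gamma_1/\gamma_2$ be the ratio of the energies, and define

$$S=\frac{2(s-2m^2)}{\rho+\rho^{-1}}-2m^2.$$

Then $S\le s-4m^2$, with equality for equal energies. We have $s=2m^2+2m^2\gamma_1\gamma_2(1-\mathbf v_1\cdot\mathbf v_2)$ and

$$2(1-\mathbf v_1\cdot\mathbf v_2)=|\mathbf v_1-\mathbf v_2|^2+\gamma_1^{-2}+\gamma_2^{-2}.$$

These give the exact identity

$$S=2m^2\,\frac{\gamma_1^2\gamma_2^2}{\gamma_1^2+\gamma_2^2}\,|\mathbf v_1-\mathbf v_2|^2=2m^2\min_{\mathbf u\in\mathbb R^3}\sum_{i=1}^2\gamma_i^2|\mathbf v_i-\mathbf u|^2. \tag{6}$$

Let $S_0$ be computed from the two birth momenta. The $\tau$'s need not be born at the same place or time.

*If they collide at proper ages $T_1$ and $T_2$, then*

$$S\le C\left[S_0\,e^{2\kappa\max(T_1,T_2)}+2m^2F(T_1)+2m^2F(T_2)\right]. \tag{7}$$

*In terms of the pair survival probability $P=e^{-(T_1+T_2)/\tau_0}$,*

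$$S\le C\left[S_0P^{-2\epsilon}+\Lambda^2\,\frac{P^{-2\epsilon}-1}{2\epsilon}\right]. \tag{8}$$

*For $G=0$ this reads $S\le C\,[S_0+\Lambda^2\ln(1/P)]$.*

*Proof.* Fix the vector $\mathbf u$ that attains the minimum in Eq. (6) for the birth momenta. Apply Eq. (4) to each $\tau$ with $\phi=|\mathbf v_i-\mathbf u|$ and add the results. At the collision, the minimum in Eq. (6) is at most its value at this $\mathbf u$. This proves Eq. (7).

The function $F$ is convex with $F(0)=0$, so $F(T_1)+F(T_2)\le F(T_1+T_2)$. Substituting $e^{2\kappa(T_1+T_2)}=P^{-2\epsilon}$ gives Eq. (8). ∎

From here on we drop relative corrections of order $\delta$.

**Analysis #3: the bound is sharp.** Consider two side-by-side beams with equal Lorentz factor $\gamma_0$ that start parallel, so that $S_0=0$. Bend them toward each other along mirror-image orbits, with gradient $G$ along each. Up to corrections of order $\delta$, $\gamma^{-2}$ and $\theta^2$, the motion is [12]

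$$\dot\theta=\omega,\qquad \dot\gamma=\gamma\,(\kappa-\tau_r\gamma^2\omega^2),\qquad S=4m^2\gamma^2\theta^2. \tag{9}$$

Choose the field profile $\omega=\omega_0e^{-2\kappa\sigma}$. Integrating the first equation gives $\theta=2\tau_r\omega F(\sigma)$. The quantity $D=\gamma^{-2}-2\tau_r\omega\theta$ obeys $\dot D=-2\kappa D$, so $D=\gamma_0^{-2}e^{-2\kappa\sigma}$. Hence $\gamma^2\theta^2=F\,(1-\gamma^2D)$, or

$$S=4m^2F(T)\left[1-e^{-2\kappa T}\,\frac{\gamma(T)^2}{\gamma_0^2}\right]. \tag{10}$$

As $\gamma_0$ grows, $\gamma(T)$ stays bounded and the bracket tends to one. Equation (7) is then saturated with $T_1=T_2=T$, for every gradient and every $T$.

For $G=0$, a uniform dipole is therefore optimal. Take 10 ZeV beams, 11 T and $T=\tau_0$. The beams cool to 99 EeV and collide at $\sqrt s=31.9$ PeV, which meets the bound to about one part in $10^4$.

### C. Engineering challenges

In the source of Ref. [1], take the $Z$ bosons to share one velocity. Each $\tau$ has energy $m_Z/2$ in their common rest frame. Any two $\tau$'s, from the same decay or not, then have $S_0<m_Z^2$, which is negligible beside $\Lambda^2$. The numbers below assume this source and equal energies at the collision.

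#### 1. Electric fields

The wakefield gradient considered in Ref. [1] is 10 GV/m, or $\epsilon=4.9\times10^{-4}$. Equation (8) gives three conclusions for every geometry:

- At this gradient, $P\ge10^{-6}$ implies $\sqrt s<85$ PeV.
- At this gradient, $\sqrt s=1$ YeV implies $P<10^{-12000}$ in the classical theory.
- Reaching 1 YeV with $P\ge10^{-6}$ requires $(10^{12\epsilon}-1)/2\epsilon\ge1.9\times10^{15}$, and so $G>26$ TV/m.

Equation (8) leaves two other routes to 1 YeV. The $\tau$'s can be born with that invariant mass, from two sources facing each other. Alternatively, they can collide with an energy ratio above $10^{14}$.

#### 2. Magnetic fields

One might hope to beat the bound in strong fields, where recoil suppresses radiation and some particles lose less energy than average. We now bound this possibility for $G=0$.

We use the standard model of an ultrarelativistic particle in a locally constant field [13]. Between emissions $\gamma$ is constant and $|\dot{\mathbf v}|=a/\gamma$, with $a=m\chi$. An emission sends $\gamma\to(1-x)\gamma$ without changing the direction. The spin-averaged rate is

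$$\frac{dN}{d\sigma\,dx}=\frac{\alpha m}{\sqrt3\,\pi}\left[\int_\zeta^\infty K_{5/3}(\zeta')\,d\zeta'+\frac{x^2}{1-x}K_{2/3}(\zeta)\right],\qquad \zeta=\frac{2\xi}{3\chi},\quad \xi=\frac{x}{1-x}. \tag{11}$$

The two $\tau$'s emit and decay independently.

*Suppose $\chi\le\chi_*$ throughout. For any integer $k\ge1$, put*

$$g=\frac1{(1+2\chi_*)^2(1+4k\chi_*)},\qquad e_k(y)=\sum_{j=0}^k\frac{y^j}{j!}.$$

*The probability that both $\tau$'s are ever alive with $S\ge S_*$ satisfies*

$$\Pr\le\frac{\exp(gS_0/\Lambda^2)}{e_k(gS_*/\Lambda^2)}. \tag{12}$$

*Proof.* Fix $\mathbf u$ as in Analysis #2 and let $Q=\gamma|\mathbf v-\mathbf u|$. Between emissions $\dot Q\le a$, and an emission multiplies $Q$ by $1-x$. The Appendix shows that, for $1\le j\le k$,

$$\int dx\,\frac{dN}{d\sigma\,dx}\left[1-(1-x)^{2j}\right]\ge2jg\tau_ra^2.$$

The expected rate of change of $Q^{2j}$ is therefore at most

$$jQ^{2j-2}\left(2aQ-2g\tau_ra^2Q^2\right)\le\frac{jQ^{2j-2}}{2g\tau_r}.$$

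Put $y=2gm^2Q^2/\Lambda^2=2g\tau_rQ^2/\tau_0$. The expected rate of change of $e_k(y)$ is then at most $e_{k-1}(y)/\tau_0$.

Let $V=e_k(y)$ while the $\tau$ lives and $V=0$ afterwards. Decay adds $-e_k(y)/\tau_0$ to the rate, so $V$ is a nonnegative supermartingale. Now follow both particles in laboratory time, holding each $V_i$ fixed until that particle is born. Their jumps never coincide, so $V_1V_2$ is also a nonnegative supermartingale.

Initially $V_1V_2\le\exp(gS_0/\Lambda^2)$. If both are alive with $S\ge S_*$, Eq. (6) gives

$$V_1V_2\ge e_k(y_1+y_2)\ge e_k(gS_*/\Lambda^2).$$

A nonnegative supermartingale that starts at $M_0$ reaches a level $M$ with probability at most $M_0/M$ [14]. This proves Eq. (12). ∎

Letting $\chi_*\to0$ and then $k\to\infty$ recovers the classical bound. For fields up to 11 T, keeping only the last term of $e_k$ gives the following.

| Injection energy | $\chi_*$ | Target $\sqrt s$ | $k$ | Probability |
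|---|---|---|---|---|
| $\le10$ ZeV | 0.0012 | 200 PeV | 40 | $<10^{-24}$ |
| $\le1$ YeV | 0.12 | 1 EeV | 20 | $<10^{-23}$ |

### D. Producing the $\tau$ leptons at a single point

Analysis #3 used two separated beams. With a single $Z$ factory, the beams must first move apart and then return. For a symmetric machine this costs exactly a factor of two in $S$.

*Let $G=0$. Suppose the two orbits are mirror images in the plane $x=0$, and both start and end on that plane. Then*

$$S\le\tfrac12\left[S_0+\Lambda^2\ln(1/P)\right]. \tag{13}$$

*Proof.* Let $q=\gamma v_x$, so that $S=4m^2q^2$, and put $\lambda=1/2\tau_r$. Equation (5) with $\phi=|v_x|$ gives $d(q^2)/d\sigma\le\lambda$. Returning to the plane means $\int_0^Tq\,d\sigma=0$.

We may assume $q_f=q(T)>0$. Then $q$ has a last zero, at some $\sigma_1$. On $[\sigma_1,T]$ we have $q\ge0$ and $q^2\ge q_f^2-\lambda(T-\sigma)$. It follows that

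$$q_f^2\le\lambda(T-\sigma_1),\qquad \int_{\sigma_1}^Tq\,d\sigma\ge\frac{2q_f^3}{3\lambda}.$$

On $[0,\sigma_1]$ we have $q^2\le q_0^2+\lambda\sigma$, so

$$\left|\int_0^{\sigma_1}q\,d\sigma\right|\le\frac{2}{3\lambda}\,(q_0^2+\lambda\sigma_1)^{3/2}.$$

The two integrals cancel, so $q_f^2\le q_0^2+\lambda\sigma_1$. Adding the two bounds on $q_f^2$ gives $2q_f^2\le q_0^2+\lambda T$. Multiplying by $2m^2$ and using $\ln(1/P)=2T/\tau_0$ gives Eq. (13). ∎

With one lifetime per beam and negligible $S_0$, the limit is $\sqrt s=\Lambda$. We now show that it can be approached.

### E. Design of the collider

The machine consists of two dipoles in a line. The first has field $B_1$ and length $L_1$. The second has field $-rB_1$ and length $\ell L_1$. A pair with equal energies enters along the axis. The opposite charges follow mirror-image orbits, so they return to the axis at the same place and time.

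Write $b=1/\gamma$ and let $z$ be the distance along the axis. Equation (9) with $G=0$ becomes

$$\frac{db}{dz}=\tau_r\omega^2,\qquad \frac{d^2x}{dz^2}=\omega b,\qquad \frac{d\sigma}{dz}=b.$$

Thus $b$ is piecewise linear in $z$. Put $\omega_1=eB_1/m$, $h=\tau_r\omega_1^2L_1$ and $L=(1+\ell)L_1$. The orbits meet when $\int_0^L(L-z)\,\omega b\,dz=0$, that is,

$$b_0\left(\frac12+\ell-\frac{r\ell^2}2\right)+h\left(\frac16+\frac\ell2-\frac{r\ell^2}2-\frac{r^3\ell^3}6\right)=0. \tag{14}$$

The proper times in the two dipoles and the collision energy are

$$t_1=L_1\left(b_0+\frac h2\right),\qquad t_2=\ell L_1\left(b_0+h+\frac{r^2\ell h}2\right),\qquad \sqrt S=\frac{2m\omega_1(rt_2-t_1)}{b_0+h(1+r^2\ell)}. \tag{15}$$

**(High injection energy.)** For $b_0/h\to0$, Eq. (14) is solved by $\ell=1/r$. Then $t_2=t_1(r+2)/r$ and $S=2m^2t_1/\tau_r$. With $T=t_1+t_2$,

$$S=\frac r{r+1}\cdot\frac{\Lambda^2}2\ln(1/P). \tag{16}$$

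Large $r$ saturates Eq. (13), so its constant is also sharp.

**(Low injection energy.)** For $h\ll b_0$ and $r=1$, Eq. (14) gives $\ell=1+\sqrt2$. Then $\sqrt s\simeq2(\sqrt2-1)\,eBL$.

**(Finite designs.)** Choose $r$ and $\ell$, read $b_0/h$ from Eq. (14), and fix $L_1$ by $t_1+t_2=\tau_0$. Each design below then has $P=e^{-2}=13.5\%$.

| Design | Fields (T) | $\ell$ | $b_0/h$ | Length | Injection energy per $\tau$ | $\sqrt s$ |
|---|---|---|---|---|---|---|
| A | 11, −11 | $1+\sqrt2$ | $\gg1$ | 3.7 km | 75 PeV | 10 TeV |
| B | 11, −11 | 2 | 13/3 | $4.9\times10^6$ m | 135 EeV | 11.5 PeV |
| C | 1.1, −11 | 0.12 | 0.2433 | $6.0\times10^7$ m | 7.3 ZeV | 21.3 PeV |

For design C, Eq. (15) gives $T=1.6125\,hL_1$ and $\sqrt S=1.2004\,m\omega_1L_1$, so $\sqrt s=0.945\,\Lambda$.

All three designs have $\chi<2\times10^{-4}$, so the classical treatment is self-consistent. Including the 46 GeV transverse momentum from the $Z$ decay, taken in the bending plane, shifts $\sqrt s$ by 0.4% in design A and by far less in the others.

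## VI. Materials needed and cost analysis

The designs use no accelerating cavities for the $\tau$'s. Their fields and injection energies do not exceed those assumed in Ref. [1]. Design C is $10^6$ times shorter than the circumference of the proposed ring, and design A is shorter than the Tevatron.

At the rate of 250 million USD per km adopted in Ref. [1], beamline A costs about $9\times10^8$ USD and beamline C about $1.5\times10^{13}$ USD. The ring would cost $1.6\times10^{19}$ USD.

These figures exclude the $Z$ factory, which remains far beyond present technology. The designs also contain no focusing, so only pairs very close to the design orbit meet. Focusing elements would change the event rate, but they are already covered by Eq. (8).

## VII. Summary

Decay and radiation together limit what magnets can add to the squared collision energy of an equal-energy $\tau$ pair. The limit is $(22.6\ \text{PeV})^2$ for each factor of $e$ lost in survival probability. A uniform dipole attains it, and a mirror-symmetric machine with one source can approach exactly half of it.

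A single boosted $Z$ source therefore cannot feed a YeV collider with equal beam energies and $P\ge10^{-6}$ unless the gradient exceeds 26 TV/m. With the same source and 11 T magnets, two dipoles reach 21.3 PeV at 13.5% pair survival.

## Appendix: The emission integral

Let $n=2j\le2k$. Drop the positive $K_{2/3}$ term in Eq. (11) and change variables using $dx=d\xi/(1+\xi)^2$. Bernoulli's inequality gives

$$1-(1-x)^n=1-(1+\xi)^{-n}\ge\frac{n\xi}{1+n\xi}.$$

Put $f(\zeta)=\int_\zeta^\infty K_{5/3}$. Its standard moments are

$$\int_0^\infty\zeta f\,d\zeta=\frac{8\pi}{9\sqrt3},\qquad \int_0^\infty\zeta^2f\,d\zeta=\frac{55\pi}{81}.$$

The measure $(\alpha m/\sqrt3\pi)\,\xi f\,d\xi$ therefore has total mass $\frac23\alpha m\chi^2=\tau_ra^2$ and mean $\bar\xi=55\sqrt3\,\chi/48<2\chi$.

The function $(1+\xi)^{-2}(1+n\xi)^{-1}$ is decreasing and log-convex, hence convex. Jensen's inequality gives

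$$\int dx\,\frac{dN}{d\sigma\,dx}\left[1-(1-x)^n\right]\ge\frac{n\tau_ra^2}{(1+2\chi)^2(1+2n\chi)}\ge ng\tau_ra^2.$$
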